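\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Comp}{Comp}

\begin{document}
\title[A short proof of Pyber's bound]{A short CFSG-free proof of Pyber's bound for point stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The analysis of Babai's graph isomorphism algorithm \cite{Ba} needs a
lemma on primitive groups with a large alternating quotient. Babai's
proof of it depends, through Schreier's conjecture, on the
Classification of Finite Simple Groups (CFSG). Pyber removed this
dependence. He showed by elementary means that a point stabiliser in a
transitive group of degree $n\ge2$ has fewer than $2(\log n)^2$
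pairwise non-isomorphic abelian composition factors
\cite[Theorem~7]{Py}. From this he deduced a form of Babai's lemma
which still gives a quasipolynomial running time \cite[Lemma~12]{Py}.
We know of no other CFSG-free proof of his theorem.

Here we give a shorter proof of both results, in slightly stronger
forms (Theorem~\ref{thm:main} and Lemma~\ref{lem:key}). Like Pyber, we
use a characteristic subgroup introduced by Wielandt, and we avoid
even the Feit--Thompson theorem. The saving comes from two
observations. First, if one keeps track of the primes at which
Wielandt's subgroup differs for a group and its point stabiliser, then
the imprimitive case becomes a triangle inequality. Quasiprimitive
groups, block kernels and subdirect products are no longer needed.
Second, Wielandt's lemma on two paired suborbits has a variant for a
single arbitrary suborbit (Lemma~\ref{lem:suborbit}). So we need no
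self-paired suborbit, and no separate argument for groups of odd order.

\vskip 5pt
Groups are finite, logarithms are binary, and $p$ is always a prime.
We write
\begin{itemize}
\item
  $c_p(X)$ for the number of factors of order $p$ in a composition
  series of $X$, so that $c_p(X)=c_p(N)+c_p(X/N)$ whenever
  $N\trianglelefteq X$;
\item
  $\Comp_A(X)$ for the set of primes $p$ with $c_p(X)>0$, which we
  identify with the set of isomorphism types of abelian composition
  factors of $X$;
\item
  $G_x$ and $G_{x,y}=G_x\cap G_y$ for stabilisers of points in a
  permutation group $G$.
\end{itemize}
The \emph{core} of a subgroup $H$ of $G$ is the largest normal subgroup
of $G$ inside $H$, that is, the kernel of the action on the cosets of
$H$. The few facts we use about primitive groups can be found in
\cite{DM}.

We begin by noting that factors of order $p$ survive in a subgroup of
index prime to $p$. This is the observation behind
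\cite[Proposition~3]{Py}, with multiplicities retained.

\begin{prop}\label{prop:index}
  If $N\trianglelefteq X$, and $Y\le X$ has index prime to $p$, then
  $c_p(Y\cap N)\ge c_p(N)$.
\end{prop}

\begin{proof}
  Let $N=N_0\triangleright N_1\triangleright\dots\triangleright N_s=1$
  be a composition series. The group $Y$ contains a Sylow $p$-subgroup
  of $X$, and this meets each of the subnormal subgroups $N_i$ in a
  Sylow $p$-subgroup of $N_i$. So if $N_i/N_{i+1}$ has order $p$, then
  $Y\cap N_i\not\le N_{i+1}$, and $(Y\cap N_i)/(Y\cap N_{i+1})$ has
  order $p$ as well.
\end{proof}

Next we recall Wielandt's subgroup \cite{Wie}, in the case we need.
Suppose that $A,B\trianglelefteq X$ and $c_p(X/A)=c_p(X/B)=0$. Since
$A/(A\cap B)\cong AB/B\trianglelefteq X/B$, we also have
$c_p(X/(A\cap B))=0$. This justifies the following definition.

\begin{defn}
  Let $R_p(X)$ be the unique smallest normal subgroup $R$ of $X$ with
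  $c_p(X/R)=0$, or equivalently with $c_p(R)=c_p(X)$. For $H\le G$,
  let $d(G,H)$ be the product of the primes $p$ for which
  $R_p(G)\ne R_p(H)$.
\end{defn}

The subgroup $R_p(X)$ is characteristic in $X$, and it is trivial
exactly when $p\notin\Comp_A(X)$. If $H\le M\le G$ and
$R_p(G)\ne R_p(H)$, then one of these two subgroups differs from
$R_p(M)$. This gives our triangle inequality:
\begin{equation}\label{eq:triangle}
  d(G,H)\ \text{ divides }\ d(G,M)\,d(M,H). \tag{$*$}
\end{equation}
In terms of permutation groups, $d(G,H)$ has the following meaning.

\begin{lem}\label{lem:core}
  Let $C$ be the core of $H$ in $G$. Then $d(G,H)$ is the product of
  the primes in $\Comp_A(G/C)\cup\Comp_A(H/C)$. In particular,
  $d(G,H)=d(G/C,H/C)$.
\end{lem}

\begin{proof}
  If $R_p(G)=R_p(H)$, then this subgroup is normal in $G$ and lies in
  $H$. Hence it lies in $C$, and $c_p(G/C)=c_p(H/C)=0$.

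  Conversely, suppose that $c_p(G/C)=c_p(H/C)=0$, and let $X$ be $G$
  or $H$. Both $R_p(X)$ and $R_p(C)$ are normal in $X$, lie in $C$,
  and have $c_p(X)=c_p(C)$ composition factors of order $p$. By
  minimality each contains the other. Thus $R_p(G)=R_p(C)=R_p(H)$.
\end{proof}

Wielandt's lemma (see \cite{Hig} or \cite[Lemma~4]{Py}) finds the
composition factors of a point stabiliser in a primitive group by
looking at two paired suborbits. His method is to produce a subgroup
that is normal in two different point stabilisers. We use the same
method, but Proposition~\ref{prop:index} lets us ignore the second
suborbit, at the price of the primes dividing its length.

\begin{lem}\label{lem:suborbit}
  Let $G$ be a primitive group and $x,y$ distinct points. Put $H=G_x$,
  $K=G_{x,y}$ and $m=|H:K|$. Then every prime in $\Comp_A(H)$ divides
  $m\cdot d(H,K)$.
\end{lem}

\begin{proof}
  Suppose that $p$ divides neither $m$ nor $d(H,K)$, and put
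  $R=R_p(H)=R_p(K)$. Choose $g\in G$ with $x^g=y$. In the group
  $G_y=H^g$, the subgroup $R^g$ is normal and $K$ has index $m$. So
  Proposition~\ref{prop:index} gives
  $$
  c_p(K\cap R^g)\ge c_p(R^g)=c_p(R)=c_p(K).
  $$
  The normal subgroup $K\cap R^g$ of $K$ therefore contains
  $R_p(K)=R$. Comparing orders, we get $R=R^g$. Now $R$ is normal in
  $\langle H,g\rangle=G$ and fixes $x$. Hence $R=1$, that is,
  $p\notin\Comp_A(H)$.
\end{proof}

Pyber's theorem now follows from a single induction.

\begin{thm}\label{thm:main}
  If $G$ is a transitive permutation group of degree $n\ge2$, then the
  product of the primes in $\Comp_A(G)\cup\Comp_A(G_x)$ is at most
  $n^{1+\log n}$. In particular,
  $$
  \big|\Comp_A(G_x)\big|<2(\log n)^2.
  $$
\end{thm}

\begin{proof}
  The function $f(n)=n^{1+\log n}$ on the positive integers is
  increasing, and satisfies $f(a)f(b)\le f(ab)$ and $mf(m)\le f(2m)$.
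  By Lemma~\ref{lem:core}, the first assertion follows if we show that
  $d(G,H)\le f(n)$ for every group $G$ and every subgroup $H$ of index
  $n$. We use induction on $n$, the case $n=1$ being trivial.

  If there is a subgroup $M$ strictly between $H$ and $G$, then
  \eqref{eq:triangle} gives $d(G,H)\le f(|G:M|)\,f(|M:H|)\le f(n)$.

  So let $H$ be maximal. By Lemma~\ref{lem:core} we may factor out its
  core. Then $G$ is primitive of degree $n$, $H=G_x$, and $d(G,H)$ is
  the product of the primes in $\Comp_A(G)\cup\Comp_A(H)$. Let $N$ be
  a minimal normal subgroup of $G$. It is transitive, so $G=NH$.

  If $N$ is abelian, then it is regular, and $H$ acts faithfully on it
  by conjugation. As $N$ has order $n$, it is generated by at most
  $\log n$ elements. Hence $|H|\le n^{\log n}$ and
  $d(G,H)\le|G|\le f(n)$.

  If $N$ is non-abelian, then it is a direct product of non-abelian
  simple groups. Since $G/N$ is a quotient of $H$, we get
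  $\Comp_A(G)\subseteq\Comp_A(H)$. Thus $d(G,H)$ is the product of the
  primes in $\Comp_A(H)$. Choose $y$ in a shortest orbit of $H$ on the
  points other than $x$, and put $K=G_{x,y}$ and $m=|H:K|$. If this is
  the only such orbit, then $H$ acts faithfully on it, and
  Lemma~\ref{lem:core} gives
  $$
  d(G,H)\le d(H,K)\le f(n-1)\le f(n).
  $$
  Otherwise $2m<n$, and Lemma~\ref{lem:suborbit} gives
  $$
  d(G,H)\le m\cdot d(H,K)\le mf(m)\le f(2m)\le f(n).
  $$
  This finishes the induction.

  Taking logarithms, we find that
  $|\Comp_A(G_x)|\le\log n+(\log n)^2$, which is less than
  $2(\log n)^2$ for $n\ge3$. For $n=2$ we have $G_x=1$.
\end{proof}

We turn to the application to Babai's algorithm. The deduction is
Pyber's. Because we have bounded the product of the primes, and not
only their number, his threshold $(\log n)^5$ drops to $(\log n)^4$.
We use the prime number theorem \cite[Chapter~XXII]{HW}: as
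$t\to\infty$, there are $(1+o(1))\,t/\ln t$ primes up to $t$, and
their product is $e^{(1+o(1))t}$.

\begin{lem}\label{lem:key}
  There is an absolute constant $k_0$ with the following property. If
  $G$ is primitive of degree $n$ and $k>\max\{k_0,(\log n)^4\}$, then
  every epimorphism $\varphi\colon G\to\Alt(k)$ is an isomorphism.
\end{lem}

\begin{proof}
  Let $t=2\sqrt k$, and let $r$ be the product of the odd primes up to
  $t$. For large $k$ we have $r>2^t$, and there are at most $t/4$ of
  these primes, so their sum is at most $t^2/4=k$. Taking disjoint
  cycles of these lengths, we obtain an element $a\in\Alt(k)$ of order
  $r$.

  Suppose that $\ker\varphi\ne1$. Then $\ker\varphi$ is transitive, and
  so is $L=\varphi^{-1}(\langle a\rangle)$. Every prime divisor of $r$
  lies in $\Comp_A(L)$, so Theorem~\ref{thm:main} yields
  $$
  2\sqrt k<\log r\le\log n+(\log n)^2\le2(\log n)^2 .
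  $$
  This contradicts $k>(\log n)^4$.
\end{proof}

\begin{rem}
  If one admits the Feit--Thompson theorem that groups of odd order
  are solvable \cite{FT}, then $n^{1+\log n}$ can be replaced by $2n^2$
  in Theorem~\ref{thm:main}. For comparison, the product equals
  $n(n-1)$ for $\mathrm{AGL}(1,n)$ when $n$ is prime and $n-1$ is
  squarefree.

  To prove this, we show by induction that the odd part $d'(G,H)$ of
  $d(G,H)$ is at most $n^2$. As before, we may assume that $G$ is
  primitive, with $H=G_x$ and a minimal normal subgroup $N$. Suppose
  that some $g\in G\setminus H$ normalises $K=H\cap H^g$. If
  $R_p(H)=R_p(K)$, then this subgroup is normal in
  $\langle H,g\rangle=G$, hence trivial. So every prime in
  $\Comp_A(H)$ divides $d(H,K)$. Note also that $|H:K|<n$.

  If $N$ is non-abelian, then $|G|$ is even, and as $H$ has trivial
  core we can take $g$ to be an involution outside $H$. Since
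  $\Comp_A(G)\subseteq\Comp_A(H)$, we get $d'(G,H)\le d'(H,K)\le n^2$.

  If $N$ is an elementary abelian $q$-group, take $1\ne g\in N$. Then
  $K=C_H(g)$, and $d(G,H)$ divides $q\cdot d(H,K)$. This settles
  $q=2$. For odd $q$, put $M=N_H(\langle g\rangle)$. Then
  $|H:M|\le(n-1)/(q-1)$, and $K$ is normal in $M$ of index dividing
  $q-1$. By \eqref{eq:triangle} and Lemma~\ref{lem:core},
  $$
  d'(G,H)\le q\,d'(H,M)\,d'(M,K)
  \le q\Big(\frac{n-1}{q-1}\Big)^2\,\frac{q-1}2\le n^2 .
  $$
  In the proof of Lemma~\ref{lem:key} we then have $r\le n^2$, so
  $(\log n)^4$ can be replaced there by $(\log n)^2$.
\end{rem}

\begin{rem}
  With CFSG, the conclusion of Lemma~\ref{lem:key} holds as soon as
  $k>\max\{8,2+\log n\}$ \cite{Ba}. A related statement with a
  logarithmic threshold appears as Lemma~A.15 of the recent preprint
  \cite{HJ}, a paper which also makes use of CFSG. Our argument does
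  not reach a logarithmic threshold.
\end{rem}

\vskip 5pt\noindent
{\Large\bf Acknowledgments}
\vskip 5pt\noindent
Besides the debts recorded above, three ideas are taken from Pyber
\cite{Py}. They are the plan of an induction on point stabilisers
driven by Wielandt's argument, the passage to a suborbit of less than
half the degree (which he uses for groups of odd order, together with
a lemma of Jordan), and the treatment of abelian and non-abelian
minimal normal subgroups (from his Lemma~10).

\end{document}
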